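\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ct}{\mathbb{C}^2}
\newcommand{\Pt}{\mathbb{P}^2}
\newcommand{\A}{A(C_{J_p})}
\newcommand{\Apt}{A_{pt}(C_{J_p})}
\newcommand{\Acc}{A_{cc}(C_{J_p})}
\newcommand{\PC}{PC_{J_p}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Postcritical sets of Axiom A skew products]{Postcritical sets of Axiom A polynomial skew products: \\ a short proof of the DeMarco--Hruska theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f(z,w)=(p(z),q(z,w))$ be an Axiom A polynomial skew product of $\Ct$, and consider its dynamics over the Julia set of $p$. DeMarco and Hruska showed that the individual critical orbits accumulate exactly on the saddle set, while the images of the whole critical locus accumulate exactly on its unstable manifold. We give a one-page proof. Its only analytic step is Cauchy's estimate for an inverse branch of a polynomial in one variable. The argument also shows that every saddle basic set over the Julia set of $p$ is the $\omega$-limit set of a single critical point.
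\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Throughout, a {\bf polynomial skew product} is a polynomial map $f(z,w)=(p(z),q(z,w))$ of $\Ct$ which is the restriction of a holomorphic endomorphism of $\Pt$ of degree $d\geq 2$.

Every bounded critical orbit of a hyperbolic polynomial of $\CC$ tends to an attracting cycle, and every attracting cycle arises in this way. DeMarco and Hruska \cite{DH} found the corresponding statement for Axiom A skew products, starting from Jonsson's theorem \cite{Jon} that the postcritical set of such a map stays away from the repelling cycles. In this paper we reach their conclusion from the same starting point by a more direct route.

\medskip\noindent{\bf Dynamics over $J_p$.}
Write $J_p$ for the Julia set of $p$, and $q_z=q(z,\cdot)$. The set $J_p\times\CC$ is completely invariant under $f$, and it contains the {\bf critical locus}
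$$C_{J_p}=\{(z,w)\in J_p\times\CC : q_z'(w)=0\}.$$
The {\bf accumulation set} of $X\subseteq\Ct$ is
$$A(X)=\bigcap_{N\geq 0}\ \overline{\bigcup_{n\geq N}f^n(X)}.$$
Following \cite{DH}, we compare $\A$ with
$$\Apt=\overline{\bigcup_{c\in C_{J_p}}A(c)}
\qquad\mbox{and}\qquad
\Acc=\overline{\bigcup_{C}A(C)},$$
where $C$ runs over the connected components of $C_{J_p}$.

\medskip\noindent{\bf Main result.}
For an Axiom A map $f$, the {\bf saddle set} $\Lambda$ is the union of the saddle basic sets that lie in $J_p\times\CC$ (see \S\ref{sec:background}). A {\bf prehistory} of $x$ is a sequence $(x_{-k})_{k\geq0}$ with $x_0=x$ and $f(x_{-k-1})=x_{-k}$. The {\bf unstable manifold} $W^u(\Lambda)$ is the set of points having a prehistory whose distance to $\Lambda$ tends to $0$.

\begin{thm}[{DeMarco--Hruska \cite[Theorem 1.1]{DH}}] \label{thm:main}
Every Axiom A polynomial skew product of $\Ct$ satisfies
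$$\Lambda=\Apt\subseteq\Acc\subseteq\A=W^u(\Lambda)\cap(J_p\times\CC).$$
\end{thm}

The difficult part is to find critical orbits near a given point of $W^u(\Lambda)$. Compose the fiber maps along a prehistory that tends to $\Lambda$. The derivatives of these compositions tend to $0$, whereas their inverse branches on a fixed disk are uniformly bounded. By Cauchy's estimate the branches must cease to exist, so the disk contains a critical value. This is Proposition~\ref{prop:fiber}, and it gives one inclusion in each of the two equalities. The opposite inclusions come from Jonsson's theorem and the fact that limit points of orbits are nonwandering.

The postcritical points we find lie in the same fiber as the given point. As a result, the first equality can be sharpened at little cost.

\begin{cor} \label{cor:single}
Each basic set in $\Lambda$ equals $A(c)$ for some $c\in C_{J_p}$. In particular, the closure in the definition of $\Apt$ may be omitted.
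\end{cor}

\medskip\noindent{\bf Earlier work.}
The proof in \cite[\S3]{DH} passes through eleven intermediate statements. To obtain $W^u(\Lambda)\cap(J_p\times\CC)\subseteq\A$, it builds trapping neighborhoods from Comerford's contraction theorem for hyperbolic composition sequences \cite[Theorem 4.1]{Com}. It then uses hyperbolic metrics to find a critical point of a fixed iterate in each vertical Fatou component meeting $\Lambda$. Finally, it uses the continuity of the fiber Julia sets to join these points to $\Lambda$ by paths which contract uniformly. Proposition~\ref{prop:fiber} replaces all three steps, and fiber Julia sets and Fatou components play no part in our argument.

The proof of $\Apt\subseteq\Lambda$ in \cite{DH} invokes the identity $W^s(\Lambda)\cap W^u(\Lambda)=\Lambda$, where $W^s$ denotes the stable set. This identity holds for each basic set, but an example of Sumi shows that it can fail for their union; see \cite[Example 1.2]{Nak}. We need no form of it. There is an erratum \cite{DHerr} to \cite{DH}, which we know only through Nakane's account in \cite{Nak}. Nakane takes Theorem~\ref{thm:main} as an input, and determines when its two inclusions are equalities. We know of no earlier proof of the theorem by a method different from that of \cite{DH}.

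Our tools are classical. Playing inverse branches against a contracting derivative is Fatou's way of showing that an attracting cycle attracts a critical point (see \cite[Chapter III]{CG}). The principle that a small derivative forces a nearby critical value also underlies Smale's mean value inequality \cite{Sma}, and Ueda \cite{Ued} used normality of inverse branches to study critical orbits in higher dimension. The reduction of $\Lambda\subseteq\Apt$ to periodic points is taken from \cite[Lemma 3.7]{DH}. The accumulation of preimages on the nonwandering set is used in \cite[Proposition 3.3]{DH}, after Forn{\ae}ss and Sibony \cite{FS}, and prehistories are extracted from limits of critical orbits in \cite[\S3.1]{Nak}. Our contribution is to run Fatou's argument along a prehistory in place of a cycle, and to observe that nothing more is needed.

\medskip\noindent{\bf Organization of sections.}
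Section~\ref{sec:background} recalls the standard facts we use. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:single} that of Corollary~\ref{cor:single}. We end with a question.

\section{Background}
\label{sec:background}

\noindent{\bf Vertical dynamics.}
We write $f^n(z,w)=(p^n(z),Q^n_z(w))$, so that $Q_z^n=q_{p^{n-1}(z)}\circ\cdots\circ q_z$. The {\bf postcritical set} over $J_p$ is
$$\PC=\overline{\bigcup_{n\geq1}f^n(C_{J_p})}\subseteq J_p\times\CC.$$
The open disk in $\CC$ with center $w$ and radius $r$ is denoted $D(w,r)$.

Since $f$ extends to $\Pt$, the coefficient of $w^d$ in $q_z$ is a nonzero constant. The other coefficients are bounded on $J_p$, so there is an $R>0$ such that $|q_z(w)|\geq|w|$ whenever $z\in J_p$ and $|w|\geq R$. Hence
\begin{equation} \label{eq:bound}
|w|\leq\max\{R,\,|Q_z^n(w)|\}\qquad\mbox{for all } (z,w)\in J_p\times\CC,\ n\geq1.
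\end{equation}

\medskip\noindent{\bf Axiom A.}
A point belongs to the {\bf nonwandering set} $\Omega$ if each of its neighborhoods $V$ meets $f^n(V)$ for some $n\geq1$. The map $f$ is {\bf Axiom A} if $\Omega$ is a compact hyperbolic set in which periodic points are dense. In that case $\Omega$ is a finite disjoint union of {\bf basic sets}: compact sets $L=f(L)$ containing a dense forward orbit. The complex dimension of the stable space is constant on each basic set, and the {\bf saddle} basic sets are those on which it equals $1$. See \cite[Appendix A]{Jon} for these notions. Each basic set is open in $\Omega$, so periodic points are dense in it. In particular $\Lambda$ is compact, $f(\Lambda)=\Lambda$, and periodic points are dense in $\Lambda$.

Let $J_2$ be the closure of the set of repelling periodic points of $f$. We quote one result about skew products, on which \cite{DH} also rests.

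\begin{thm}[{Jonsson \cite[Theorems 3.1 and 8.2]{Jon}}] \label{thm:jonsson}
If a polynomial skew product $f$ is Axiom A on $\Ct$, then $p$ is hyperbolic and $\PC\cap J_2=\emptyset$.
\end{thm}

\noindent
(The cited theorems are phrased with the closure of the union of the fiber Julia sets over $J_p$, which is shown in \cite{Jon} to equal $J_2$.)

\medskip\noindent{\bf The saddle set.}
Let $f$ be Axiom A. We use the following two facts:
\begin{equation} \label{eq:omega}
\Omega\cap\PC\subseteq\Lambda,
\end{equation}
and there is an $m\geq1$ with
\begin{equation} \label{eq:contract}
|(Q_z^m)'(w)|<1/2\qquad\mbox{for all }(z,w)\in\Lambda.
\end{equation}
Both are immediate from the background in \cite[\S2]{DH}; we recall the reason. Only finitely many periodic points of the hyperbolic polynomial $p$ lie outside $J_p$. So $\Omega\cap(J_p\times\CC)$ is open and closed in $\Omega$, and by transitivity it is a union of basic sets. If $(u,v)$ is a stable vector at one of its points $(z,w)$, then $(p^n)'(z)u\to0$, and expansion on $J_p$ forces $u=0$. Thus on $\Lambda$ the stable space is the vertical line, which gives \eqref{eq:contract}. On any other basic set in $J_p\times\CC$ the stable space is zero, so its periodic points are repelling and it lies in $J_2$. Theorem~\ref{thm:jonsson} now gives \eqref{eq:omega}.

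\section{Saddle sets and the accumulation of critical orbits}
\label{sec:proof}

Fix an Axiom A polynomial skew product $f$, with $R$ and $m$ as above. The set $\Lambda$ is allowed to be empty.

\medskip\noindent{\bf Orbits in the postcritical set.}
We start with the two inclusions that need only compactness.

\begin{lem} \label{lem:upper}
We have $\Apt\subseteq\Lambda$ and $\A\subseteq W^u(\Lambda)\cap(J_p\times\CC)$.
\end{lem}

\begin{proof}
A subsequential limit of a forward orbit or of a prehistory is nonwandering: each of its neighborhoods contains two terms of the sequence, and a positive iterate of $f$ sends one to the other. If the sequence lies in the closed set $\PC$, then by \eqref{eq:omega} all these limits lie in $\Lambda$. Applied to the forward orbit of $f(c)$ for each $c\in C_{J_p}$, this gives $\Apt\subseteq\Lambda$, since $\Lambda$ is closed.

Now let $x\in\A$, say $x=\lim f^{n_j}(c_j)$ with $c_j\in C_{J_p}$ and $n_j\to\infty$. The points $f^{n_j-1}(c_j)$ are bounded by \eqref{eq:bound}, and any subsequential limit of them is a preimage of $x$ in $\A$. Repeating this, we get a prehistory of $x$ in $\A\subseteq\PC$. It is bounded by \eqref{eq:bound}, and its subsequential limits lie in $\Lambda$, so it tends to $\Lambda$.
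\end{proof}

\medskip\noindent{\bf Critical values along a prehistory.}
The next proposition produces all the critical orbits we need.

\begin{prop} \label{prop:fiber}
Let $(z_0,w_0)\in W^u(\Lambda)\cap(J_p\times\CC)$ and $r>0$. Then there are $c\in C_{J_p}$ and $j\geq1$ with $f^j(c)\in\{z_0\}\times D(w_0,r)$.
\end{prop}

\begin{proof}
Take a prehistory $(z_{-k},w_{-k})$ tending to $\Lambda$. It lies in $J_p\times\CC$, by complete invariance. The polynomial $P_k=Q^{km}_{z_{-km}}$ sends $w_{-km}$ to $w_0$, and
$$P_k'(w_{-km})=\prod_{i=1}^k (Q^m_{z_{-im}})'(w_{-im})\longrightarrow0\qquad\mbox{as }k\to\infty,$$
because the inequality \eqref{eq:contract} persists on a neighborhood of the compact set $\Lambda$.

Suppose that $D=D(w_0,r)$ contains no critical value of $P_k$. Then $P_k$ has a holomorphic inverse branch $g\colon D\to\CC$ with $g(w_0)=w_{-km}$. By \eqref{eq:bound}, we have $|g|\leq M:=\max\{R,|w_0|+r\}$, so Cauchy's estimate gives
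$$1=|g'(w_0)|\,|P_k'(w_{-km})|\leq\frac{M}{r}\,|P_k'(w_{-km})|.$$
This is impossible for large $k$. For such a $k$, there is therefore a $u\in\CC$ with $P_k'(u)=0$ and $P_k(u)\in D$. By the chain rule, $c=f^i(z_{-km},u)$ belongs to $C_{J_p}$ for some $0\leq i<km$, and $f^{km-i}(c)=(z_0,P_k(u))$.
\end{proof}

\begin{lem} \label{lem:lower}
We have $\Lambda\subseteq\Apt$ and $W^u(\Lambda)\cap(J_p\times\CC)\subseteq\A$.
\end{lem}

\begin{proof}
Let $x=(z,w)\in\Lambda$ have period $n$. By \eqref{eq:contract}, $w$ is an attracting fixed point of $Q_z^n$; choose a disk $D(w,r)$ in its basin. The cycle of $x$ provides a prehistory in $\Lambda$, so Proposition~\ref{prop:fiber} gives $c\in C_{J_p}$ and $j\geq 1$ with $f^j(c)\in\{z\}\times D(w,r)$. Then $f^{j+kn}(c)\to x$ as $k\to\infty$, so $x\in A(c)$. As periodic points are dense in $\Lambda$, we get $\Lambda\subseteq\Apt$.

Now let $x\in J_p\times\CC$ have a prehistory $(x_{-k})$ tending to $\Lambda$. Each $x_{-N}$ is itself in $W^u(\Lambda)\cap(J_p\times\CC)$, hence in $\PC$ by Proposition~\ref{prop:fiber}. By continuity of $f^N$,
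$$x=f^N(x_{-N})\in f^N(\PC)\subseteq\overline{\bigcup_{n>N}f^n(C_{J_p})}$$
for every $N\geq0$. That is, $x\in\A$.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{thm:main}.}
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give the two equalities. The two inclusions between them hold because $A(X)$ is closed and increases with $X$.
\qed

\section{One critical point for each saddle basic set}
\label{sec:single}

\noindent{\bf Proof of Corollary \ref{cor:single}.}
Let $L\subseteq\Lambda$ be a basic set, and let $x=(z,w)\in L$ have dense forward orbit in $L$. Since $f^N(L)=L$, the forward orbit of each $f^N(x)$ is dense too, so $A(x)=L$.

By \eqref{eq:contract} and compactness, there is an $r>0$ such that $|(Q_a^m)'|\leq1/2$ on $D(b,r)$ for every $(a,b)\in\Lambda$. Since $f(\Lambda)=\Lambda$, we have $x\in W^u(\Lambda)$, and Proposition~\ref{prop:fiber} gives a point $y=f^j(c)\in\{z\}\times D(w,r)$ with $c\in C_{J_p}$. By induction on $k$, the points $f^{km}(x)$ and $f^{km}(y)$ lie in a common fiber, at distance less than $2^{-k}r$. As $f$ is uniformly continuous on bounded sets, it follows that $\|f^n(x)-f^n(y)\|\to0$. Hence $A(c)=A(y)=A(x)=L$.

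The sets $A(c)$ therefore cover $\Lambda=\Apt$, which proves the last assertion.
\qed

\section{A remaining question}

\begin{question}
Jonsson's map $(z^2-2,\,w^2+2(2-z))$ satisfies $\PC\cap J_2=\emptyset$, although its base is not hyperbolic \cite[Example 9.7]{Jon}. For any polynomial skew product with $\PC\cap J_2=\emptyset$, define $\Lambda$ to be the closure of the set of periodic points in $J_p\times\CC$ that are attracting in their fibers. The proof in Section~\ref{sec:proof} applies unchanged whenever \eqref{eq:omega} and \eqref{eq:contract} hold. For which nonhyperbolic polynomials $p$ does the conclusion of Theorem~\ref{thm:main} hold for all such skew products over $p$?
\end{question}

\end{document}
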